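\documentclass[onecolumn,nofootinbib,prd,aps,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Kv}{K_{\rm vector}}
\newcommand{\Km}{K_{\rm magnetic}}

\begin{document}

\title{Exact vector Love numbers of charged black holes and their zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static response of charged black holes in $D$ dimensions is known in closed form in the tensor and scalar sectors. The vector sector is governed by Heun equations, and its non-running Love numbers have been available only numerically between the neutral and extremal limits. We derive a sum rule that relates them to an auxiliary problem between the Cauchy horizon and the singularity. It gives an exact formula, built from convergent series of positive terms, for every dimension, multipole $L$ and subextremal charge. We then decide, for all $D\geq5$ and all $L$, whether the vector Love number and the magnetic susceptibility vanish at some charge. If $L\equiv0,\pm1$ modulo $D-3$, neither vanishes for $0<Q\leq M$. For every other multipole the susceptibility changes sign before extremality, and the Love number does so if and only if $L>D-3$. Charge can therefore switch a polarisation off as well as on, although the full response matrix of a charged black hole never vanishes in $D\geq5$.
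\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves from a compact binary carry information about how each body deforms in the field of the other~\cite{FH}. For slowly varying tides this information is contained in the tidal Love numbers (TLNs). They vanish for four-dimensional black holes (BHs), both neutral~\cite{BP,DN} and charged~\cite{CFMPR,RS}. In higher dimensions they vanish only for particular multipoles~\cite{KS,Hui}, and the pattern of zeros is a useful test of any proposed explanation of the four-dimensional result (see Ref.~\cite{Review} for a review).

Pere\~niguez and Cardoso~\cite{PC} studied how electric charge affects this pattern in $D$ dimensions. They found that tensor TLNs scale as a power of the temperature. In the vector sector, where gravitomagnetic and magnetic perturbations mix, they solved the extremal case and gave a recursive procedure for the coefficients of logarithmic running. The remaining TLNs and magnetic susceptibilities at intermediate charge were computed numerically, for sample dimensions and multipoles. They concluded that charge excites harmonics which do not respond in the neutral limit, and that it strengthens the vector response. Xia, Ma, Pang and L\"u~\cite{XMPL} derived the tensor law analytically and added the scalar sector, again treating the non-running vector response numerically. Very recently, Xia and Pang~\cite{XP} obtained the tensor and scalar responses in closed form from the Harrison transformation. As they point out, that method does not reach vector perturbations.

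The difficulty is that the vector equations are of Heun type. General connection formulas for Heun's equation exist, in terms of limits of recurrences~\cite{SS}, conformal blocks~\cite{BILT} or continued fractions~\cite{LN}. They generate expansions in the charge, but it is hard to read from them the sign of the response over the whole range of charges.

Here we ask what the vector response is at arbitrary charge, and when it vanishes. We answer with an exact formula, Eq.~\eqref{main}, whose ingredients have controlled signs and monotonicity. It leads to the classification in Table~\ref{tab}, which covers all $D\geq5$ and all multipoles. This proves the first conclusion of Ref.~\cite{PC} for every nonzero charge and shows that the second fails at intermediate charges.

The general tools are classical: minimal solutions of three-term recurrences~\cite{Gautschi}, Hill's periodicity argument~\cite{WW} and Sturm comparison. The use of monodromy data from the inner horizon is also familiar in BH scattering~\cite{CLMR}. What makes these tools effective here is an algebraic property of the Einstein--Maxwell mixing, Eqs.~\eqref{trunc} and \eqref{linear}, which fixes the signs in the interior problem.

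\section{Charged black hole background}

We consider the Reissner--Nordstr\"om--Tangherlini solution of Einstein--Maxwell theory in $D=n+2\geq4$ dimensions,
\be
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2\,,\qquad f=1-\frac{2M}{r^{n-1}}+\frac{Q^2}{r^{2n-2}}\,,
\ee
with $0\leq Q\leq M$. The event and Cauchy horizons lie at $r_\pm^{n-1}=M\pm\sqrt{M^2-Q^2}$. We set $r_+=1$ and label the solutions by $\sigma=r_-^{n-1}\in[0,1]$, so that
\be
2M=1+\sigma\,,\qquad Q^2=\sigma\,,\qquad 4\pi T_H=(n-1)(1-\sigma)\,.
\ee
The ratio $Q/M$ increases with $\sigma$, and extremality corresponds to $\sigma=1$. We use two radial coordinates,
\be
z=\left(\frac{r_+}{r}\right)^{n-1},\qquad y=\left(\frac{r}{r_-}\right)^{n-1}=\frac{1}{\sigma z}\,.
\ee
The exterior is $0<z<1$, and the region between the singularity and the Cauchy horizon is $0<y<1$. From now on $f$ denotes the polynomial $f(z)=(1-z)(1-\sigma z)$, evaluated at whichever of $z$ and $y$ is the independent variable.

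\section{Perturbation theory}

\subsection{Master equations and their static limit}

Kodama and Ishibashi~\cite{KI} reduced the vector perturbations with harmonic number $L\geq1$ to two decoupled equations $(\Box+V_\pm)\phi_\pm=0$ on the $(t,r)$ plane. In the conventions of Ref.~\cite{PC},
\begin{align}
V_\pm&=-\frac{L(L+n-1)+n(n-2)/4}{r^2}-\frac{n(5n-2)Q^2}{4r^{2n}}+\frac{(n^2+2)M/2\mp\Delta}{r^{n+1}}\,,\\
\Delta^2&=(n^2-1)^2M^2+2n(n-1)(L-1)(L+n)Q^2\,.
\end{align}
At $Q=0$ the $+$ mode is electromagnetic and the $-$ mode is gravitational. For $L=1$ only the $+$ mode exists, so every statement about the $-$ mode assumes $L\geq2$.

Let us introduce
\be
\nu=\frac{1}{D-3}\,,\qquad l=\nu L\,,\qquad s=1+\nu\,,\qquad \beta=1+2\nu\,,\qquad
\lambda=(l-\nu)(l+s)\,,\qquad \Lambda=\lambda+2\nu\,.
\ee
The mixing enters through $d_\pm=\nu^2[(n^2-1)M\pm\Delta]$, which are the roots of
\be\label{quad}
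d^2-(1+\sigma)\beta d-2s\lambda\sigma=0\,.
\ee
They satisfy $d_-\leq0$ and $|d_-|<d_+$, and $d_+$ increases with $\sigma$ from the value $\beta$. We omit the label $\pm$ in formulas that hold for both modes. It is also convenient to define
\be\label{ab}
a_m=d+(1+\sigma)(m^2-s^2)\,,\qquad b_m=\sigma(m-l)(m+l+1)(m-s)(m+s+1)\,.
\ee
For a static field $\phi=r^{n/2}\chi$, the master equation becomes
\be\label{ext}
z^2\left(f\chi'\right)'=\left[l(l+1)+a_0z+\sigma s(s+1)z^2\right]\chi\,.
\ee
In the coordinate $y$ the same equation reads
\be\label{int}
y^2\left(f\tilde\chi'\right)'=\left[s(s+1)+a_0y+\sigma l(l+1)y^2\right]\tilde\chi\,.
\ee
The exterior and interior problems thus differ by the exchange $l\leftrightarrow s$ at fixed $a_0$. In the rest of this section $\sigma<1$. We denote by $\chi(z)$ and $\tilde\chi(y)$ the solutions of \eqref{ext} and \eqref{int} that are analytic and equal to one at $z=1$ and $y=1$, respectively. The first is the physical perturbation. The second is only an auxiliary function, and no physical condition is imposed at the Cauchy horizon.

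\subsection{Mellin transform and a sum rule}

For ${\rm Re}\,m>l$, define $F$ by
\be\label{mellin}
\int_0^1\chi(z)\,z^{m-1}dz=\Gamma(m-l)\,\Gamma(m+l+1)\,F(m+1)\,.
\ee
Multiply \eqref{ext} by $z^{m-2}$ and integrate by parts twice. The boundary terms vanish for ${\rm Re}\,m>l+1$, because $f(1)=0$ and $\chi=O(z^{-l})$. The result is
\be\label{rec}
F(m)=a_mF(m+1)-b_mF(m+2)\,,
\ee
which continues $F$ to an entire function. Two integrations by parts also show that the integral in \eqref{mellin} equals $m^{-1}+O(|m|^{-2})$, uniformly for ${\rm Re}\,m\geq l+1$. By Stirling's formula,
\be\label{asym}
\Gamma(m)^2F(m)\to1\qquad\text{as }|m|\to\infty
\ee
in a right half-plane. The recurrence extends \eqref{asym} to every right half-plane, since $a_m/m^2\to1+\sigma$ and $b_m/m^4\to\sigma$.

Equations \eqref{rec} and \eqref{asym} determine $F$ uniquely. If $F_1$ and $F_2$ are two entire solutions, then
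\be
W(m)=\Gamma(m)^2\Gamma(m+1)^2\left[F_1(m)F_2(m+1)-F_2(m)F_1(m+1)\right]
\ee
tends to zero as $m\to+\infty$ and obeys $W(m)=b_mW(m+1)/[m^2(m+1)^2]$. The multiplier tends to $\sigma<1$, so $W=0$ for large real $m$. There $F_1/F_2$ is periodic with limit one, and hence $F_1=F_2$.

The coefficients $a_m=a_0+(1+\sigma)m^2$ and $b_m$ are symmetric under $l\leftrightarrow s$ at fixed $a_0$. The interior solution therefore defines the \emph{same} function,
\be\label{mellinint}
\int_0^1\tilde\chi(y)\,y^{m-1}dy=\Gamma(m-s)\,\Gamma(m+s+1)\,F(m+1)\,,\qquad {\rm Re}\,m>s\,.
\ee

Next, following Hill's argument~\cite{WW}, consider the entire function
\be
H(m)=F(m)F(1-m)-b_{m-1}F(m+1)F(2-m)\,.
\ee
Using \eqref{rec} at $m$ and at $-m$, together with $a_{-m}=a_m$ and $b_{-m}=b_{m-1}$, one finds $H(m+1)=H(m)$. By \eqref{asym} and the reflection formula, $H(m)/\sin^2\pi m\to(1-\sigma)/\pi^2$ as $|{\rm Im}\,m|\to\infty$ in the strip $0\leq{\rm Re}\,m\leq1$. The difference $H(m)-(1-\sigma)\pi^{-2}\sin^2\pi m$ is then entire, periodic and $o(e^{2\pi|{\rm Im}\,m|})$, so it is constant. Evaluating it at $m=l+1$ and at $m=s+1$, where $b_{m-1}=0$, gives the sum rule
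\be\label{sum}
F(l+1)F(-l)-F(s+1)F(-s)=\frac{1-\sigma}{\pi^2}\,S\,,\qquad S\equiv\sin^2\pi l-\sin^2\pi\nu\,.
\ee

So far the value of $d$ has played no role. Equation \eqref{quad} is precisely the condition $a_sa_\nu=b_\nu$, since $b_\nu=2s\lambda\sigma$. Two steps of the recurrence then give
\be\label{trunc}
F(-s)=(a_sa_\nu-b_\nu)F(1-\nu)-a_sb_{-\nu}F(2-\nu)=-2\beta\Lambda\sigma d\,F(2-\nu)\,.
\ee

In sum, $F(-l)$ is fixed by the values of $F$ at the three positive arguments $l+1$ and $2\pm\nu$. We now compute these from the interior solution.

\subsection{Interior solutions and their bounds}\label{sec:bounds}

Write $\tilde\chi\propto y^{-s}w$. Then \eqref{int} becomes
\be\label{M}
\mathcal Mw\equiv\left(fy^{-2s}w'\right)'-(d+\sigma\lambda y)\,y^{-2s-1}w=0\,.
\ee
The exponents at $y=0$ are $0$ and $2s+1>3$. Hence $w$ is continuously differentiable on $[0,1]$, with $w'(0)=-d\,w(0)/2s$. A second consequence of \eqref{quad}, checked by substitution, is
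\be\label{linear}
\mathcal M\left[1-\frac{d}{2s}\,y\right]=\frac{\sigma\Lambda d}{2s}\,y^{1-2s}\,.
\ee
For the $-$ mode this linear function is $1+\tau y$, where
\be
\tau\equiv\frac{|d_-|}{2s}=\frac{\sigma\lambda}{d_+}\leq\frac{\sigma\lambda}{\beta}\,.
\ee
Factoring it out makes the potential non-negative, much as in the $S$-deformation method used for stability~\cite{KI}. We therefore set
\be\label{wu}
w_+=\frac{u_+(y)}{u_+(0)}\,,\qquad w_-=(1+\tau y)\frac{u_-(y)}{u_-(0)}\,,\qquad u_\pm(1)=1\,,
\ee
so that $w_\pm(0)=1$. Both functions $u_\pm$ obey $(pu')'=qu$, with
\begin{align}
p_+&=fy^{-2s}\,,& q_+&=(d_++\sigma\lambda y)\,y^{-2s-1}\,,\nonumber\\
p_-&=fy^{-2s}(1+\tau y)^2\,,& q_-&=\sigma\tau\Lambda\,(1+\tau y)\,y^{1-2s}\,.\label{pq}
\end{align}
The solution regular at $y=1$ is the series of iterated integrals
\be\label{series}
u=\sum_{k=0}^\infty\mathcal T^k1\,,\qquad
(\mathcal Tu)(y)=\int_y^1\frac{dy_1}{p(y_1)}\int_{y_1}^1q(y_2)\,u(y_2)\,dy_2\,.
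\ee
Each term is non-negative and non-increasing in $y$. The function $p(y)^{-1}\int_y^1q$ is bounded on $(0,1)$, say by $A$, and induction gives $\mathcal T^k1\leq A^k(1-y)^k/k!$. The series therefore converges uniformly on $[0,1]$, and $w_\pm>0$.

For $\epsilon<1$, define
\be\label{J}
J(\epsilon)=1+\epsilon\int_0^1(1-w)\,y^{-1-\epsilon}dy=w(1)-\int_0^1w'\,y^{-\epsilon}dy\,.
\ee
Equation \eqref{mellinint}, continued analytically from $\epsilon<0$, gives
\be\label{FJ}
F(s+1-\epsilon)=\frac{J(\epsilon)}{w(1)\,\Gamma(1-\epsilon)\,\Gamma(2s+1-\epsilon)}\,.
\ee
We need this at $\epsilon=0$, at $\epsilon=2\nu$ and at
\be
\epsilon=\eta\equiv s-l=\nu(D-2-L)\,.
\ee
Note that $2\nu<1$ for $D\geq6$, and $\eta<1$ for $L\geq2$.

We now compare the two modes, for $L\geq2$ and $0<\sigma<1$. By \eqref{M}, the ratio $\rho=w_+/w_-$ satisfies
\be\label{rho}
-fy^{-2s}w_-^2\,\rho'=(d_+-d_-)\int_y^1w_+w_-\,y_1^{-2s-1}dy_1\,,
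\ee
so it decreases from $\rho(0)=1$. The function $\zeta=w_+-1+d_+y/2s$ has $\zeta(0)=0$, and $\mathcal M\zeta\leq0$ by \eqref{linear}. At a negative minimum in $(0,1]$ one would have $\mathcal M\zeta>0$; at the endpoint this follows from $f(1)=0$, $f'(1)<0$ and $\zeta'(1)\leq0$. Thus $\zeta\geq0$. Together with the monotonicity of $u_\pm$, these facts give
\be\label{wb}
1-\frac{d_+}{2s}\,y\leq w_+\leq w_-\leq1+\tau y\,,\qquad w_+\leq1\,.
\ee
It follows that, for $0<\epsilon<1$,
\be\label{Jb}
1\leq J_+(\epsilon)\leq1+\frac{d_+}{2s}\,\frac{\epsilon}{1-\epsilon}\,,\qquad
J_-(\epsilon)\geq1-\tau\,\frac{\epsilon}{1-\epsilon}\,.
\ee

The gap between the modes is uniform in $\sigma$. Let $y_0=s/d_+|_{\sigma=1}<1$. On $[0,y_0]$ we have $1/2\leq w_\pm\leq1+\lambda$. Since $d_+-d_-\geq\beta$ and $f\leq1$, Eq.~\eqref{rho} bounds $-\rho'$ below on $(0,y_0/2]$ by a positive constant independent of $\sigma$. For $D\geq6$ the difference $J_+(2\nu)-J_-(2\nu)$ is then bounded away from zero, while $J_+(2\nu)$ is bounded by \eqref{Jb}. So there is a constant $\vartheta\in(0,1)$, depending only on $D$ and $L$, such that
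\be\label{gap}
J_-(2\nu)\leq\vartheta\,J_+(2\nu)\,.
\ee
The comparison at $\epsilon=\eta$ depends on the sign of $\eta$.

\noindent{\bf First case:} $\eta\leq0$, that is, $L\geq D-2$. We have $J(0)=1$, and $J(\eta)=|\eta|\int_0^1w\,y^{|\eta|-1}dy$ is an average of $w$ when $\eta<0$. Therefore
\be\label{high}
0<J_+(\eta)\leq J_-(\eta)\leq1+\tau\,.
\ee

\noindent{\bf Second case:} $0<\eta<1$, that is, $2\leq L\leq D-3$. Here $\lambda=(1-\eta)(\beta+1-\eta)$ and $\beta>\eta$, so
\be\label{dineq}
\frac{2s}{|d_-|}-\frac{2s}{d_+}=\frac{(1+\sigma)\beta}{\sigma\lambda}\geq\frac{2\beta}{\lambda}>\frac{2\eta}{1-\eta}\,.
\ee
With \eqref{Jb} this gives $J_-(\eta)>1/2$ and $|d_-|J_+(\eta)\leq d_+J_-(\eta)$.

If moreover $L\leq D-4$, then $\eta\geq2\nu$, and \eqref{Jb}, \eqref{gap} and \eqref{dineq} show that $\gamma=J_-(2\nu)/J_+(2\nu)$ lies in $(0,\vartheta]$. The combination $\varphi=w_--\gamma w_+$ has $\varphi(0)>0$ and $\varphi'(0)>0$, and obeys
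\be
\left(fy^{-2s}\varphi'\right)'=y^{-2s-1}w_-\left[\sigma\lambda y(1-\gamma\rho)+d_--\gamma d_+\rho\right].
\ee
The bracket increases with $y$, and $fy^{-2s}\varphi'$ vanishes at $y=1$. Hence $\varphi'$ changes sign at most once. If we extend $\varphi$ by zero to $y>1$, then $\varphi-\varphi(0)$ changes sign exactly once, from positive to negative, at some $y_c\leq1$. Now
\be
\gamma J_+(\epsilon)-J_-(\epsilon)=\epsilon\int_0^\infty\left[\varphi-\varphi(0)\right]y^{-1-\epsilon}dy
\ee
vanishes at $\epsilon=2\nu$. Multiplying that integrand by $(y_c/y)^{\eta-2\nu}$ cannot decrease it at any point, so the integral is non-negative at $\epsilon=\eta$. Thus
\be\label{low}
0<\frac{J_-(\eta)}{J_+(\eta)}\leq\frac{J_-(2\nu)}{J_+(2\nu)}\leq\vartheta\qquad(2\leq L\leq D-4)\,.
\ee

Finally, \eqref{wu} gives $w(y)\geq w(1)/(1+\tau)$ and $w(1)\leq1+\tau$ for either mode. In both cases we therefore have
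\be\label{both}
|d_-|\,J_+(\eta)\leq d_+J_-(\eta)\,,\qquad J_\pm(\eta)\geq\frac{w_\pm(1)}{2(1+\tau)}>0\,.
\ee

\section{Static response}

\subsection{Vector Love numbers and magnetic susceptibility}

We use the definitions of Refs.~\cite{Hui,PC}. Near infinity the regular solution behaves as
\be\label{kdef}
\chi\propto z^{-l}(1+\dots)+k\,z^{l+1}(1+\dots)\,,
\ee
where the parentheses are power series in $z$. If $2l\notin\mathbb Z$, then $k$ is a number. If $2l\in\mathbb Z$, then $k=R\ln z$, and the response is characterised by the running coefficient $R$. We treat both cases at once by removing a nonzero factor that does not depend on the charge,
\be\label{Kdef}
k=K\times\begin{cases}\dfrac{\Gamma(-2l-1)}{\Gamma(2l+1)}&2l\notin\mathbb Z\,,\\[3mm]
\dfrac{(-1)^{2l}\ln z}{(2l)!\,(2l+1)!}&2l\in\mathbb Z\,.\end{cases}
\ee
All statements below about signs and zeros refer to $K$.

The numbers $K_\pm$ are the eigenvalues of a $2\times2$ response matrix. Its diagonal entries are the vector TLN, which is the gravitational response to a purely gravitational tide, and the magnetic susceptibility, which is the magnetic response to a purely magnetic one. They are~\cite{PC,XMPL}
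\be\label{phys}
\Kv=\frac{d_+K_-+|d_-|K_+}{d_++|d_-|}\,,\qquad
\Km=\frac{d_+K_++|d_-|K_-}{d_++|d_-|}\,.
\ee
We normalise to unit tidal amplitude, as in Ref.~\cite{XMPL}. The quantities in Ref.~\cite{PC} are larger by the positive factor $1+|d_-|/d_+$. For $L=1$ there is only $\Km=K_+$.

\subsubsection{Neutral and extremal limits}

At $Q=0$ one has~\cite{Hui,PC}
\be\label{neutral}
K_\pm(0)=\frac{S}{\pi^2}\,\Gamma(l+1+s_\pm)^2\,\Gamma(l+1-s_\pm)^2\,,\qquad s_+=\nu\,,\quad s_-=s\,,
\ee
where the argument of $K$ is $\sigma$ and $S$ is defined in \eqref{sum}. For $D\geq5$, the sign of $S$ divides the harmonics into three classes:

\noindent$\bullet$ \emph{integer} harmonics, $L\equiv0$ modulo $D-3$, which have $S<0$;

\noindent$\bullet$ \emph{special} harmonics, $L\equiv\pm1$ modulo $D-3$, which have $S=0$;

\noindent$\bullet$ \emph{generic} harmonics, namely all the others, which have $S>0$ and exist for $D\geq7$.

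At extremality the regular solution behaves as $(1-z)^j$, where $j(j+1)=\lambda+d$. Both exponents $j_\pm$ are positive, because $(\lambda+\beta)^2>\beta^2+2s\lambda$ for $L\geq2$. In our notation, the result of Ref.~\cite{PC} for $D\geq5$ is
\be\label{extremal}
K(1)=\frac{\Gamma(j+l+s+2)\,\Gamma(j+l-\nu)}{\Gamma(2s+1-N)\,\Gamma(-N)}\,,\qquad N\equiv l+s-j\,.
\ee
We need its sign. Put $v=l+s>1$, so that $\lambda=v(v-\beta)$. The value $j=v-N$ corresponds to $d=\delta_N\equiv2(s-N)v+N(N-1)$. The polynomial $\mathcal Q(d)=d^2-2\beta d-2s\lambda$, whose roots are $d_\pm$, takes the values
\begin{align}
\mathcal Q(\delta_0)&=2s\beta\,v(v-1)\,,&
\mathcal Q(\delta_1)&=-2(1-\nu)\beta\,v(v-1)\,,\nonumber\\
\mathcal Q(\delta_2)&=2(v-1)\left[(2\nu^2-5\nu+1)v+4\nu\right],&
\mathcal Q(\delta_3)&=2(1-\nu)(v-1)\left[(7-2\nu)v-12\right].
\end{align}
The first line gives $d_-<\delta_1<d_+<\delta_0$, that is, $0<N_+<1<N_-$. Now let $N=2$ or $3$. If $v\leq N$, then $N_-<N$ because $j_->0$. If $v>N$, then $N-N_-$ has the sign of $\mathcal Q(\delta_N)$. It follows that $N_-<3$ always. The bracket in $\mathcal Q(\delta_2)$ is positive for $D\geq8$, and turns negative at $v=2,3,8$ for $D=5,6,7$, respectively. All Gamma functions in \eqref{extremal} other than $\Gamma(-N)$ have positive arguments. We conclude that
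\be\label{extsigns}
K_+(1)<0\,,\qquad
K_-(1)\ \begin{cases}<0&D=5;\ \ D=6,\ L>5;\ \ D=7,\ L>27\,,\\
=0&(D,L)=(6,5),\ (7,27)\,,\\
>0&\text{otherwise}\,.\end{cases}
\ee

These values are the limits of the subextremal ones. For $2l\in\mathbb Z$ this is immediate, because $R$ is fixed by finitely many steps of the Frobenius recursion at $z=0$. For $2l\notin\mathbb Z$, note that the bracket in \eqref{ext} equals $j(j+1)>0$ at $z=\sigma=1$. It is therefore positive on a fixed interval $[z_0,1]$ for all $\sigma$ close to one. On that interval $\chi/\chi(z_0)$ is positive and decreasing, and hence bounded by one. Any sequence $\sigma\to1$ then has a subsequence along which it converges, with its derivative, on compact subsets of $[z_0,1)$. The limit is a bounded solution of the extremal equation, so it is the $(1-z)^j$ solution. The Frobenius basis at $z=0$ is continuous in $\sigma$ and \eqref{extremal} is finite, so $K(\sigma)\to K(1)$.

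\subsubsection{Finite charge and temperature}

The expansion of $\chi$ at $z=0$ can be read from the poles of \eqref{mellin}. The pole at $m=l$ shows that the coefficient of $z^{-l}$ is $\Gamma(2l+1)F(l+1)$. For $2l\notin\mathbb Z$, the pole at $m=-l-1$ shows that the coefficient of $z^{l+1}$ is $\Gamma(-2l-1)F(-l)$. For $2l\in\mathbb Z$ that pole is double, and the coefficient of $z^{l+1}\ln z$ is $(-1)^{2l}F(-l)/(2l+1)!$. In both cases
\be\label{KF}
K=\frac{F(-l)}{F(l+1)}=\frac{1}{F(l+1)^2}\left[\frac{1-\sigma}{\pi^2}\,S-2\beta\Lambda\sigma d\,F(2-\nu)F(2+\nu)\right],
\ee
where we used \eqref{sum} and \eqref{trunc}. The denominator never vanishes. For $L\geq2$, $F(l+1)>0$ by \eqref{FJ} and \eqref{both}. For $L=1$, $F(l+1)=F(s)=d_+F(s+1)>0$, because $b_s=0$.

For $D\geq6$, $F(2-\nu)$ is given by \eqref{FJ}. In the two remaining dimensions it follows from the recurrence and $b_s=0$. For $D=5$ we get $F(3/2)=d\,F(5/2)$, and for $D=4$ we get $F(1)=(a_1a_2-b_1)F(3)=0$. Using $\Gamma(1-2\nu)\Gamma(3+2\nu)=4\pi\nu s\beta/\sin2\pi\nu$, we conclude that for every subextremal charge
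\be\label{main}
\boxed{\;K_\pm=\frac{g^2}{\pi^2J_\pm(\eta)^2}\left[(1-\sigma)\,w_\pm(1)^2\left(\sin^2\pi l-\sin^2\pi\nu\right)-\frac{\pi\Lambda}{4\nu s}\,\sigma\,d_\pm B_\pm\right]\;}
\ee
with
\be\label{B}
g=\Gamma(l-\nu)\,\Gamma(l+2+\nu)\,,\qquad
B_\pm=\begin{cases}\sin(2\pi\nu)\,J_\pm(2\nu)&D\geq6\,,\\ \pi d_\pm/3&D=5\,,\\ 0&D=4\,.\end{cases}
\ee
Here $w_\pm$ is given explicitly by \eqref{wu}--\eqref{series}, and $J_\pm$ by \eqref{J}. For $L=1$ the factor $g/J_+(\eta)$ is replaced by $\Gamma(2s+1)/d_+$. The TLN and the susceptibility follow from \eqref{phys}.

We denote the two terms of \eqref{main} by $K^S$ and $K^B$. The first carries the neutral pattern of zeros, and is $O(T_H)$ near extremality by \eqref{both}. The second vanishes at $Q=0$ and accounts for the whole extremal response,
\be\label{limit}
K^B_\pm\to K_\pm(1)\qquad\text{as }\sigma\to1\,.
\ee
In $D=4$ both terms vanish, in agreement with the known absence of running~\cite{PC,RS}. At $\sigma=0$ the solution of \eqref{rec} and \eqref{asym} is $F_\pm(m)=1/[\Gamma(m+s_\pm)\Gamma(m-s_\pm)]$, which reproduces \eqref{neutral}.

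When $2l\in\mathbb Z$ the result is algebraic. Iterating \eqref{rec} from $m=-l$ to $m=l$, where $b_l=0$, gives
\be\label{det}
K=\det\begin{pmatrix}a_{-l}&b_{-l}&&\\ 1&a_{1-l}&\ddots&\\ &\ddots&\ddots&b_{l-1}\\ &&1&a_l\end{pmatrix}.
\ee
This is the solution, for all such $l$, of the order-by-order procedure of Ref.~\cite{PC}. For $l=1$ it gives $K=a_1(a_0a_1-2b_0)$. By \eqref{phys}, $\Kv$ is the constant term of the remainder of this cubic in $d$ on division by \eqref{quad}. We find
\be\label{l1}
\Kv=-\nu^2s^2(s+1)(1+\sigma)\left[(s+1)(1+\sigma)^2-6\sigma\right]\qquad(L=D-3\geq2)\,,
\ee
which is negative for all $\sigma$ because $s>1$.

The determinant also provides a check of the sum rule. For $D=5$ and $L=2$, Eq.~\eqref{det} gives $K_-=-\frac{225}{64}(1+\frac32\sigma)+O(\sigma^2)$. To the same order, \eqref{main} has $g=15\pi/8$, $S=-1$, $w_-(1)=1+\tau$, $J_-(\eta)=1-\tau$ and $\tau=5\sigma/8$, and yields the same expression.

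\subsection{Zeros of the response}

In $D=5$ we have $S\leq0$ and $d_\pm B_\pm>0$ for $\sigma>0$. By \eqref{main} and \eqref{extsigns}, $K_\pm$ are negative for $0<Q\leq M$, and so are $\Kv$ and $\Km$. In what follows we take $D\geq6$.

\subsubsection{Decoupled modes}

For $\sigma<1$, Eq.~\eqref{main} shows that $K_\pm$ has the sign of $S-Y_\pm$, where
\be\label{Y}
Y_\pm=\frac{\pi\Lambda\sin2\pi\nu}{4\nu s}\,\frac{\sigma\,d_\pm J_\pm(2\nu)}{(1-\sigma)\,w_\pm(1)^2}\,.
\ee

\noindent{\bf First case:} the $+$ mode. By \eqref{wu} and \eqref{J},
\be
\frac{J_+(2\nu)}{w_+(1)^2}=u_+(0)\left(1-\int_0^1u_+'\,y^{-2\nu}dy\right).
\ee
Both $1/p_+$ and $q_+$ increase with $\sigma$, so no term in the series for $u_+$ or for $-u_+'$ can decrease. Therefore $(1-\sigma)Y_+/\sigma$ is strictly increasing. Its value at $\sigma=0$ follows from the neutral form of $F_+$, and we obtain
\be\label{Yb}
Y_+>C\Lambda\,\frac{\sigma}{1-\sigma}\,,\qquad C=\frac{\pi\beta\sin2\pi\nu}{\nu(1-2\nu)}>2\pi^2\,.
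\ee
The last inequality uses $\sin\pi x\geq\pi x(1-x)$ on $[0,1]$. Thus $Y_+$ increases strictly from zero to infinity. For integer and special harmonics, $K_+<0$ at every nonzero charge. For each generic harmonic, $K_+$ has exactly one zero $\sigma_*$, at which it changes sign. The corresponding charge satisfies
\be\label{Qstar}
\frac{\sigma_*}{1-\sigma_*}<\frac{S}{C\Lambda}\,,\qquad\frac{Q_*}{M}<\frac1\pi\sqrt{\frac{2S}{\Lambda}}\,.
\ee
Since $\Lambda>l(l+1)$, a charge $Q/M=O(1/L)$ is enough to reverse this mode at high multipoles.

\noindent{\bf Second case:} the $-$ mode. Let $\xi=\lambda/d_+=\tau/\sigma$, which decreases with $\sigma$. Equation \eqref{quad} implies
\be\label{tauxi}
2s\,\tau\xi+\beta(\tau+\xi)=\lambda\,,
\ee
so $\tau$ increases. We can write
\be\label{Yminus}
Y_-=\frac{\pi\Lambda\sin2\pi\nu}{2\nu}\,\frac{\tau^{2s}\,u_-(0)^2}{(1+\tau)^2(\xi-\tau)}\,Z\,,\qquad Z\equiv-\tau^{-2\nu}J_-(2\nu)\,.
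\ee
The kernel $q_-(y_2)/p_-(y_1)$ in \eqref{series} depends on the charge only through
\be
\frac{\sigma}{1-\sigma y_1}\cdot\frac{\tau}{1+\tau y_1}\cdot\frac{1+\tau y_2}{1+\tau y_1}\,,\qquad y_1<y_2\,,
\ee
and each factor increases with $\sigma$. So does $u_-(0)$. The coefficient of $Z$ in \eqref{Yminus} is therefore positive and increasing, and it diverges at extremality, where $\xi=\tau$.

We claim that $Z$ is also increasing. The ratio $\tau\xi/(\tau+\xi)^2=\sigma/(1+\sigma)^2$ increases with $\sigma$, so by \eqref{tauxi} $\tau\xi$ increases and $\tau+\xi$ decreases. Hence $h(x)=(\tau-x)(\xi-x)$ increases with $\sigma$ at fixed $x>0$. In the variable $x=\tau y$, the equation for $U=u_-/u_-(0)$ is the system
\be
U'=-\frac{x^{2s}P}{h\,(1+x)^2}\,,\qquad P'=-\Lambda x^{-1-2\nu}(1+x)\,U\,,\qquad P(\tau)=0\,.
\ee
Here $P>0$ on $(0,\tau)$, and as $x\to0$
\be
U=1+O(x^3)\,,\qquad P=\frac{\Lambda}{2\nu}\left(x^{-2\nu}+Z\right)+o(1)\,.
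\ee
For two charges $\sigma_1<\sigma_2$ we then have, on $(0,\tau_1)$,
\be
(P_2U_1-P_1U_2)'=-\frac{x^{2s}P_1P_2}{(1+x)^2}\left(\frac1{h_1}-\frac1{h_2}\right)<0\,.
\ee
The function $P_2U_1-P_1U_2$ is positive at $x=\tau_1$. Its limit at $x=0$, which is $\Lambda(Z_2-Z_1)/2\nu$, is therefore positive. This proves the claim.

By \eqref{Jb}, $Z<0$ at small charge. Moreover, $K_-^B$ has the sign of $-Z$, so \eqref{limit} controls $Z$ near extremality. If $K_-(1)>0$, then $Z<0$ for all $0<\sigma<1$. The same holds in the two cases with $K_-(1)=0$: there $J_-(\eta)$ is bounded by \eqref{high}, which forces $Z\to0$. If $K_-(1)<0$, then $Z$ has one zero, beyond which $Y_-$ increases strictly from zero to infinity.

For special and generic harmonics $S\geq0$, and we can combine this with \eqref{extsigns}. We conclude that, for these harmonics, $K_-$ has exactly one zero in $0<Q\leq M$ if $D=6$ and $L\geq5$, or if $D=7$ and $L\geq27$. The zero lies at extremality precisely for $(D,L)=(6,5)$ and $(7,27)$. In all other cases with $D\geq6$, $K_->0$ throughout this range.

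The two modes never vanish together. A zero of $K_+$ requires a generic harmonic, so $D\geq7$. For $D\geq8$ we then have $K_->0$. For $D=7$ we have $S=1/2$ and $C=12\pi$, so $\tau<\Lambda\sigma_*<1/(24\pi)$ at the zero. Equation \eqref{Jb} gives $J_-(2\nu)\geq1-\tau>0$, and again $K_->0$.

\subsubsection{Love numbers and susceptibility}

The case $L=1$ is settled by $\Km=K_+<0$, so let $L\geq2$. The terms $K_\pm^S$ contribute to \eqref{phys} with the sign of $S$. The other terms are
\be
K^B_\pm=-c\,\sigma\,\frac{d_\pm J_\pm(2\nu)}{J_\pm(\eta)^2}\,,\qquad c=\frac{g^2\Lambda\sin2\pi\nu}{4\pi\nu s}>0\,,
\ee
and $K_+^B<0$ for $\sigma>0$. The two modes can compete, and the bounds of Sec.~\ref{sec:bounds} decide which one dominates. For the susceptibility, \eqref{gap} and \eqref{both} give
\be\label{magB}
d_+K_+^B+|d_-|K_-^B\leq(1-\vartheta)\,d_+K_+^B<0\,.
\ee
For the Love number, \eqref{gap}, \eqref{high} and \eqref{low} give
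\be\label{vecB}
d_+K_-^B+|d_-|K_+^B\ \begin{cases}\leq(1-\vartheta)\,|d_-|\,K_+^B<0&L\geq D-2\,,\\[1mm]
\geq(\vartheta^{-1}-1)\,|d_-|\,|K_+^B|>0&L\leq D-4\,.\end{cases}
\ee
The constant $\vartheta$ is independent of $\sigma$, and $K_+(1)<0$. By \eqref{limit}, these strict signs are therefore also those of $\Km(1)$ and $\Kv(1)$.

Whenever $S$ vanishes or has the same sign as \eqref{magB} or \eqref{vecB}, the corresponding response keeps that sign for all $0<Q\leq M$. Whenever the signs are opposite, the response has opposite signs at $Q=0$ and $Q=M$, and it vanishes in between by continuity. The only Love number not covered by \eqref{vecB} is that with $L=D-3$, which is negative by \eqref{l1}. This exhausts all harmonics and establishes Table~\ref{tab}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lccc}
Harmonic & $K_+$ & $\Km$ & $\Kv$ ($L\geq2$)\\
\hline
Integer & negative & negative & negative\\
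Special, $L\neq D-4$ & negative & negative & negative\\
Special, $L=D-4$ & negative & negative & positive\\
Generic, $L<D-3$ & exactly one zero & changes sign & positive\\
Generic, $L>D-3$ & exactly one zero & changes sign & changes sign\\
\end{tabular}
\end{ruledtabular}
\caption{The vector response over the whole range $0<Q\leq M$, for all $D\geq5$. Each entry with a zero is positive at $Q=0$ and negative at $Q=M$.}\label{tab}
\end{table}

Equation \eqref{main} also gives the rate at which the special harmonics are switched on. For $D\geq6$ and $\sigma\to0$,
\be
K_+\simeq-\frac{C\Lambda}{\pi^2}\,\Gamma(l+1+\nu)^2\,\Gamma(l+1-\nu)^2\,\sigma\,,\qquad
K_-\simeq\frac{g^2\lambda\Lambda\sin2\pi\nu}{2\pi\nu\beta}\,\sigma^2\,.
\ee
Their susceptibility thus starts at order $Q^2$, and their Love number at order $Q^4$.

\section{Discussion}

We have obtained the static vector response of charged BHs at arbitrary charge. This is the sector left open by the exact results of Refs.~\cite{PC,XMPL,XP}. Our findings are the following.

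\noindent\textbf{(i)} The response is given by \eqref{main} for all $D$, all $L$ and all $Q<M$. It is the sum of a term that carries the zeros of the neutral BH and dies out at zero temperature, and a term induced by the charge. When the response runs, its coefficient is the finite determinant \eqref{det}.

\noindent\textbf{(ii)} For $D\geq5$ and $L\equiv0,\pm1$ modulo $D-3$, the TLN and the magnetic susceptibility are nonzero for every $0<Q\leq M$. In particular, the excitation of special harmonics found in Ref.~\cite{PC} occurs for all of them and at every nonzero charge.

\noindent\textbf{(iii)} For every other harmonic the susceptibility vanishes at some $0<Q<M$, and so does the TLN if and only if $L>D-3$. Near these charges the response is weaker than that of the neutral BH. The enhancement reported in Ref.~\cite{PC} therefore does not hold at all charges.

\noindent\textbf{(iv)} The eigenvalue $K_+$ has exactly one zero for each generic harmonic, bounded by \eqref{Qstar}. For non-integer $l$, the eigenvalue $K_-$ vanishes at nonzero charge only in $D=6$ and $D=7$. The two never vanish together when $D\geq5$ and $Q\neq0$. Four is thus the only dimension in which a charged BH has a vector harmonic with vanishing response matrix.

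Some questions remain open. For $2l\notin\mathbb Z$, Eq.~\eqref{main} involves convergent iterated integrals, and we have not reduced them to Gamma functions. We have decided when $\Kv$ and $\Km$ have zeros, but have not shown that those zeros are unique. Nor have we counted the zeros of $K_-$ for integer $l$ in $D\geq6$, although \eqref{det} makes this an algebraic problem for each multipole. It would also be interesting to know whether the isolated extremal zeros at $(D,L)=(6,5)$ and $(7,27)$ reflect a symmetry. Finally, the sum rule \eqref{sum} holds for any equation of the form \eqref{ext}, so it may be useful for other BHs with two horizons.

\begin{thebibliography}{99}

\bibitem{FH} \'E.~\'E.~Flanagan and T.~Hinderer, ``Constraining neutron star tidal Love numbers with gravitational wave detectors,'' Phys. Rev. D {\bf 77}, 021502 (2008).

\bibitem{BP} T.~Binnington and E.~Poisson, ``Relativistic theory of tidal Love numbers,'' Phys. Rev. D {\bf 80}, 084018 (2009).

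\bibitem{DN} T.~Damour and A.~Nagar, ``Relativistic tidal properties of neutron stars,'' Phys. Rev. D {\bf 80}, 084035 (2009).

\bibitem{CFMPR} V.~Cardoso, E.~Franzin, A.~Maselli, P.~Pani and G.~Raposo, ``Testing strong-field gravity with tidal Love numbers,'' Phys. Rev. D {\bf 95}, 084014 (2017).

\bibitem{RS} M.~Rai and L.~Santoni, ``Ladder symmetries and Love numbers of Reissner--Nordstr\"om black holes,'' JHEP {\bf 07}, 098 (2024), arXiv:2404.06544.

\bibitem{KS} B.~Kol and M.~Smolkin, ``Black hole stereotyping: induced gravito-static polarization,'' JHEP {\bf 02}, 010 (2012).

\bibitem{Hui} L.~Hui, A.~Joyce, R.~Penco, L.~Santoni and A.~R.~Solomon, ``Static response and Love numbers of Schwarzschild black holes,'' JCAP {\bf 04}, 052 (2021), arXiv:2010.00593.

\bibitem{Review} M.~J.~Rodr\'iguez, L.~Santoni and A.~R.~Solomon, ``Love numbers of black holes and compact objects,'' arXiv:2604.08653.

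\bibitem{PC} D.~Pere\~niguez and V.~Cardoso, ``Love numbers and magnetic susceptibility of charged black holes,'' Phys. Rev. D {\bf 105}, 044026 (2022), arXiv:2112.08400.

\bibitem{XMPL} M.~Xia, L.~Ma, Y.~Pang and H.~L\"u, ``Full spectrum of Love numbers of Reissner--Nordstr\"om black hole in $D$-dimensions,'' arXiv:2511.09642.

\bibitem{XP} M.~Xia and Y.~Pang, ``Exact Love numbers of Reissner--Nordstr\"om black holes from Harrison transformation,'' arXiv:2612.12072.

\bibitem{SS} R.~Sch\"afke and D.~Schmidt, ``The connection problem for general linear ordinary differential equations at two regular singular points with applications in the theory of special functions,'' SIAM J. Math. Anal. {\bf 11}, 848 (1980).

\bibitem{BILT} G.~Bonelli, C.~Iossa, D.~Panea Lichtig and A.~Tanzini, ``Irregular Liouville correlators and connection formulae for Heun functions,'' Commun. Math. Phys. {\bf 397}, 635 (2023).

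\bibitem{LN} O.~Lisovyy and A.~Naidiuk, ``Perturbative connection formulas for Heun equations,'' J. Phys. A {\bf 55}, 434005 (2022), arXiv:2208.01604.

\bibitem{Gautschi} W.~Gautschi, ``Computational aspects of three-term recurrence relations,'' SIAM Rev. {\bf 9}, 24 (1967).

\bibitem{WW} E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis}, 4th ed. (Cambridge University Press, 1927), Chap.~19.

\bibitem{CLMR} A.~Castro, J.~M.~Lapan, A.~Maloney and M.~J.~Rodriguez, ``Black hole scattering from monodromy,'' Class. Quantum Grav. {\bf 30}, 165005 (2013).

\bibitem{KI} H.~Kodama and A.~Ishibashi, ``Master equations for perturbations of generalised static black holes with charge in higher dimensions,'' Prog. Theor. Phys. {\bf 111}, 29 (2004), arXiv:hep-th/0308128.

\end{thebibliography}

\end{document}
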